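# Lifetime of the Oscillating Diffusivity in Strongly Disordered Quantum Lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** The random dimer model predicts that the diffusivity of a strongly disordered chain oscillates at twice the coupling $J$, with an amplitude proportional to $\sigma^{-1}t^{-1/2}$, where $\sigma$ is the disorder strength. We derive the diffusivity of the infinite Anderson lattice in any dimension and prove an error bound valid at all times. Up to logarithms, the error is smaller than the dimer amplitude by a factor $|J|/\sigma$. The result confirms the dimer model for $t\ll\sigma^2/|J|^3$ and shows that it fails afterwards. The sites surrounding a resonant dimer lower its frequency by a random amount, which extinguishes the oscillation even without noise. We obtain the resulting envelope explicitly. In a chain it decays as $\exp(-\sqrt{2|J|^3t}/\sigma)$.

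---

Disorder arrests the spreading of a quantum particle [1], and for strong disorder this is proved in every dimension [2,3]. Localization does not tell us how a wave packet comes to rest, a process that can now be followed in arrays of superconducting qubits [4]. The usual tool for such questions is the resonant pair of sites. Distant pairs govern the low-frequency conductivity [5,6]. Adjacent pairs account for the mean return probability at strong disorder [7], the conductivity at frequencies above the coupling [8], and oscillations after a quench [9,10].

Tutunnikov and Cao [11] replaced a strongly disordered chain by one random dimer. They found a diffusivity that oscillates with a $t^{-1/2}$ amplitude, and they supported the replacement numerically. Their argument gives no estimate of what the rest of the lattice contributes, and their closed-system oscillation has no finite lifetime. In this Letter we treat the full lattice. We prove the dimer law, identify the time at which it fails, and find the law that replaces it. To our knowledge, neither the error bound nor the lifetime has been obtained before.

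*Diffusivity in a closed system.*— We take the Anderson Hamiltonian on $\mathbb Z^d$,

$$H=\sum_n\epsilon_n|n\rangle\langle n|+J\sum_{|n-m|=1}|n\rangle\langle m| ,\tag{1}$$

with independent centered Gaussian energies of variance $\sigma^2$. We set $\hbar=J=1$, since the sign of $J$ can be gauged away. The particle starts at the origin. Its disorder-averaged population has zero mean displacement, so the diffusivity along the first axis is

$$D(t)=\frac12\frac{d}{dt}\,\mathbb E\sum_n n_1^2\,\big|\langle n|e^{-iHt}|0\rangle\big|^2 .\tag{2}$$

Let $\mathbf e$ be the first unit vector. The model of Ref. [11] keeps only the sites $0$ and $\mathbf e$, with detuning $\Delta=\epsilon_0-\epsilon_{\mathbf e}$. It gives

$$D_2(t)=\mathbb E\,\frac{2\sin\big(t\sqrt{\Delta^2+4}\big)}{\sqrt{\Delta^2+4}}\simeq\frac{\sin(2t+\pi/4)}{\sigma\sqrt t},\tag{3}$$

where the last form holds for large $\sigma$ and $t$. The oscillation survives averaging because the dimer frequency has a minimum, equal to $2$, at $\Delta=0$.

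*Dimers dressed by the lattice.*— A dimer has $4d-2$ neighboring sites. Let $\xi_n=\epsilon_n-(\epsilon_0+\epsilon_{\mathbf e})/2$ denote their energies relative to it. The neighbors shift the two dimer energies by amounts of order $1/\sigma$, but this only moves the detuning at which the minimum occurs.

The value of the minimum changes for two other reasons. The dimer states leak onto the neighbors, and for $d\ge2$ the particle can also tunnel around a plaquette. Together, these effects lower the minimum to approximately $2-Q(\xi)$, where

$$Q(\xi)=\frac1{\xi_{-\mathbf e}^2}+\frac1{\xi_{2\mathbf e}^2}+\sum_{n\perp\mathbf e}\Big(\frac1{\xi_n}-\frac1{\xi_{n+\mathbf e}}\Big)^2 .\tag{4}$$

The sum runs over the $2d-2$ unit vectors orthogonal to $\mathbf e$. The variables $u_n=\xi_n/\sigma$ are centered Gaussians with variance $3/2$ and mutual covariance $1/2$. Hence the envelope

$$\Phi_d(\tau)=\mathbb E\,e^{-i\tau Q(u)}\tag{5}$$

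depends only on the dimension. Our main result is the following, with $\mathrm H_0^{(1)}=\mathrm J_0+i\mathrm Y_0$ the Hankel function.

**Theorem.** *For every $d\ge1$ there are constants $\sigma_0$ and $C$ such that, for all $\sigma\ge\sigma_0$ and all $t>0$,*

$$\left|D(t)-\frac{\sqrt\pi}{\sigma}\,\mathrm{erf}(\sigma t)\,\mathrm{Re}\!\left[\mathrm H_0^{(1)}(2t)\,\Phi_d\!\left(\frac{t}{\sigma^2}\right)\right]\right|\le\frac{C\log^C(\sigma+t)}{\sigma^2\sqrt{1+t}} .\tag{6}$$

The proof is in the Supplemental Material (SM) below. The difficulty is that the dimer signal decays. At $t\sim\sigma^2$ it is of order $\sigma^{-2}$, which is also the probability of a resonant trimer. Larger clusters therefore cannot be discarded merely because they are rare. We show that their total contribution also decays at least as $t^{-1/2}$, up to logarithms, without classifying them.

The envelope has the following properties (SM, Sec. F):

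$$\Phi_d(\tau)=1-(4d-2)\sqrt{4i\tau/3}+O(\tau\log^2\tau),\qquad\tau\to0,\tag{7}$$

$$|\Phi_d(\tau)|\le C(1+\tau)^d\,e^{-\sqrt{2\tau}},\qquad\tau\ge0 .\tag{8}$$

In a chain it reduces to one integral over a modified Bessel function,

$$\Phi_1(\tau)=\frac2\pi\int_0^{\pi/2}zK_1(z)\,d\theta,\qquad z=\frac{\sqrt{8i\tau(1+\cos^2\theta)}}{|3\cos^2\theta-1|},\tag{9}$$

and for large $\tau$,

$$\Phi_1(\tau)=\sqrt{2/5}\;e^{-(1+i)\sqrt{2\tau}}\,\big[1+O(\tau^{-1/2})\big].\tag{10}$$

*Transient dynamics at strong disorder.*— Equation (6) covers three regimes.

(i) For $t\le1$ it gives $D\simeq\sqrt\pi\,\sigma^{-1}\mathrm{erf}(\sigma t)\mathrm J_0(2t)$. Expanding the Bessel function recovers the turnover formula of Ref. [11], now for the infinite lattice.

(ii) For $1\le t\le\sigma^2/2$, Eqs. (6) and (7) give

$$D(t)=\frac{\sqrt\pi}{\sigma}\mathrm J_0(2t)-\frac{4(2d-1)}{\sqrt3\,\sigma^2}\cos2t+O\!\left(\Big[\frac{1}{\sigma^2\sqrt t}+\frac{\sqrt t}{\sigma^3}\Big]\log^C\sigma\right).\tag{11}$$

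The first term has the asymptotic form (3) and is the same in all dimensions. The second is the leading correction from the lattice. It is proportional to the number of neighbors of the dimer and does not decay within this window.

(iii) At $t=\tau\sigma^2$, with $\tau>0$ fixed,

$$D(t)=\frac{1}{\sigma\sqrt t}\Big\{|\Phi_d(\tau)|\sin\!\big[2t+\tfrac\pi4+\arg\Phi_d(\tau)\big]+O(\sigma^{-1}\log^C\sigma)\Big\}.\tag{12}$$

The relative error of Eq. (3) is now of order one, however strong the disorder. In a chain, for $t\gg\sigma^2$,

$$D(t)\simeq\sqrt{\frac25}\;\frac{e^{-\sqrt{2t}/\sigma}}{\sigma\sqrt t}\,\sin\!\Big(2t+\frac\pi4-\frac{\sqrt{2t}}{\sigma}\Big).\tag{13}$$

This amplitude exceeds the error in Eq. (6) as long as $\sqrt{2t}/\sigma\le(1-\delta)\log\sigma$, for any fixed $\delta>0$ and large $\sigma$. For $t\ge\sigma^2\log^2\sigma$, in every dimension, Eq. (8) shows that $|D(t)|$ is itself bounded by the right side of Eq. (6).

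*Conclusions.*— The random dimer model is asymptotically exact up to the time $\sigma^2/|J|^3$. Beyond that time the static surroundings of the dimers dephase the oscillation. In a chain the amplitude acquires a stretched-exponential factor, and the phase lags by an amount proportional to $\sqrt t$. Neither effect involves a free parameter.

We have not optimized $\sigma_0$ or $C$, and Eq. (6) does not determine the tail that remains below its error term. We have also not treated noise. Reference [11] finds a damping factor $e^{-\Gamma t/2}$ at dephasing rate $\Gamma$. We therefore expect, but do not prove, that the intrinsic decay dominates when $\Gamma\ll|J|^3/\sigma^2$.

---

## Supplemental Material

Write $H=V+T$, where $V$ is diagonal and $\|T\|\le2d$. Let $X$ be multiplication by $n_1$, let $U=e^{-iHt}$, and put $\langle x\rangle=1+|x|$. Constants $c$, $C$ and those in $O(\cdot)$ depend only on $d$. The notation $a\lesssim b$ means $a\le C\log^C(\sigma+t)\,b$.

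We use two published results.

**Fractional moments** [2,3]. For $\sigma\ge\sigma_0(d)$, every finite $\Lambda\subset\mathbb Z^d$ and every nonreal $z$, the restriction $H_\Lambda$ satisfies

$$\mathbb E\,|\langle n|(H_\Lambda-z)^{-1}|m\rangle|^{1/2}\le e^{-|n-m|}.\tag{S1}$$

**Sign conditions** [12]. Given $M$ real polynomials of degree at most $k$ on $\mathbb R^3$, partition $\mathbb R^3$ according to their signs ($+$, $0$ or $-$). The parts have at most $CM^3k^3$ connected components in total, whatever the coefficients.

### A. Bond formula and short times

The Dyson series in $T$ bounds $|U_{n0}|$ by a deterministic, superexponentially decaying function of $n$. This justifies exchanging sums, derivatives and averages below. The continuity equation gives

$$D=\sum_n(2n_1+1)\,\mathbb E\,\mathrm{Im}\big(\overline{U_{n+\mathbf e,0}}\,U_{n0}\big).$$

Translate each term by $-n$ and use $\langle0|UU^\dagger|\mathbf e\rangle=0$. The result is

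$$D(t)=-2\,\mathbb E\,\mathrm{Im}\,\langle0|UXU^\dagger|\mathbf e\rangle .\tag{S2}$$

For the two-site Hamiltonian, the right side equals $D_2(t)$.

Let $t\le1$ and expand both propagators in $T$. Each term consists of two walks, of lengths $j$ and $j'$, that start at $0$ and $\mathbf e$ and end at a common site $y$. Its integration variables are the holding times of all visits except the last in each walk. The disorder average produces the factor $\prod_n\exp[-\sigma^2(L_n-L'_n)^2/2]$, where $L_n$ and $L_n'$ are the total times spent at $n$.

Walks confined to $\{0,\mathbf e\}$ sum to $D_2$. Any other pair of walks visits two distinct sites different from $y$. Integrating one holding time at each of these sites over $\mathbb R$ gives $2\pi/\sigma^2$. The remaining variables range over a volume of at most $1/[(j-2)_+!\,(j'-2)_+!]$. There are at most $(2d)^{j+j'}$ pairs of walks, and $|y_1|\le j$. The series converges, so $|D-D_2|\le C\sigma^{-2}$.

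Next we use the identity [13]

$$\frac{2\sin(t\sqrt{\Delta^2+4})}{\sqrt{\Delta^2+4}}=\int_{-t}^t\cos(\Delta s)\,\mathrm J_0\big(2\sqrt{t^2-s^2}\big)\,ds .$$

We have $\mathbb E\cos(\Delta s)=e^{-\sigma^2s^2}$ and $\mathrm J_0(2\sqrt{t^2-s^2})=\mathrm J_0(2t)+O(s^2)$. Therefore

$$D(t)=\sqrt\pi\,\sigma^{-1}\mathrm{erf}(\sigma t)\,\mathrm J_0(2t)+O(\sigma^{-2}),\qquad t\le1 .$$

By Eq. (7), which is proved independently in Sec. F,

$$|\mathrm H_0^{(1)}(2t)|\,|\Phi_d(t/\sigma^2)-1|\le C(1+|\log t|)\sqrt t/\sigma\le C/\sigma .$$

This proves the theorem for $t\le1$. From now on $t\ge1$, and $\mathrm{erf}(\sigma t)$ may be replaced by $1$.

### B. Reduction to a box

Let $\Lambda=[-R,R]^d\cap\mathbb Z^d$ with $R=\lceil10\log(\sigma+t)\rceil$. It has $N\lesssim1$ sites. Define $D_\Lambda$ by Eq. (S2) with $H_\Lambda$ in place of $H$.

Since $\|[T,X]\|\le2$, we have $\|XU^\dagger|m\rangle\|\le1+2t$ for $m=0,\mathbf e$, both in the box and on the lattice. Duhamel's formula then gives

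$$|D-D_\Lambda|\le Ct\int_0^tds\sum_{m=0,\mathbf e}\ \sum_{n\in\partial\Lambda}\mathbb E\,|\langle n|e^{iH_\Lambda s}|m\rangle| ,$$

where $\partial\Lambda$ is the outermost layer of $\Lambda$.

Put $\Theta=\sigma\log(\sigma+t)$. Except with probability $2Ne^{-\log^2(\sigma+t)/2}$, all energies in $\Lambda$ lie in $[-\Theta,\Theta]$. In that case, write the propagator as a Cauchy integral over the rectangle with corners $\pm(\Theta+2d+1)\pm i/t$. On this contour each resolvent entry $G$ obeys $|G|\le t^{1/2}|G|^{1/2}$. By Eq. (S1), the contribution to each expectation is at most $C\Theta t^{1/2}e^{-R}$. Hence $|D-D_\Lambda|\lesssim(\sigma+t)^{-6}$.

The discriminant of $\det(E-H_\Lambda)$ is a nonzero polynomial in the site energies, so the spectrum is almost surely simple. Let $E_1<\dots<E_N$ be the eigenvalues, with real normalized eigenvectors $\psi_\alpha$. Then

$$D_\Lambda=2\,\mathbb E\sum_{\alpha>\beta}A\sin\omega t,\tag{S3}$$

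where

$$\omega=E_\alpha-E_\beta,\qquad A=X_{\alpha\beta}\big[\psi_\alpha(0)\psi_\beta(\mathbf e)-\psi_\beta(0)\psi_\alpha(\mathbf e)\big].$$

Put $\bar\epsilon=(\epsilon_0+\epsilon_{\mathbf e})/2$. Define $\xi_n=\epsilon_n-\bar\epsilon$ for all $n\in\Lambda\setminus\{0,\mathbf e\}$, and let $\ell=\min_n|\xi_n|$. The detuning $\Delta$ is independent of $\xi$.

Fix a large constant $K=K(d)$. Call $(\alpha,\beta)$ the *dimer pair* if

$$\ell\ge K,\qquad|\Delta|\le\ell/4,\qquad|E_\alpha-\bar\epsilon|\le\ell/2,\qquad|E_\beta-\bar\epsilon|\le\ell/2 .\tag{S4}$$

By Weyl's inequality, there is exactly one such pair whenever the first two conditions hold. Let $\mathcal B$ be the event that a given pair is not the dimer pair.

### C. Pairs other than the dimer

**Lemma 1.** *For each $\alpha>\beta$, $\ \big|\mathbb E[Ae^{i\omega t}1_{\mathcal B}]\big|\lesssim\sigma^{-2}t^{-1/2}$.*

The proof uses the formula

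$$g_n:=\partial\omega/\partial\epsilon_n=\psi_\alpha(n)^2-\psi_\beta(n)^2 .$$

Lower bounds on this gradient underlie Klopp's decorrelation estimates [14]. Here the gradient can vanish, and we control the region where it is small by an area argument.

*Step 1: size of the amplitude.* We have $|X_{\alpha\beta}|\le R$ and $|\omega X_{\alpha\beta}|\le\|[T,X]\|\le2$. The eigenvalue equation gives

$$|E_\alpha-\epsilon_n|\,|\psi_\alpha(n)|\le2d .\tag{S5}$$

Thus the first term of $A$ is $\lesssim1/\langle b\rangle$ in modulus, where

$$b=\max\big(|E_\alpha-\epsilon_0|,\ |\omega|,\ |E_\beta-\epsilon_{\mathbf e}|\big).$$

Here $|\Delta|\le3b$, and both eigenvalues lie within $5b/2$ of $\bar\epsilon$. If any condition in Eq. (S4) fails, it follows that $\ell+|\Delta|\le K+15b$. The second term of $A$ is treated in the same way. Hence $|A|\lesssim1/\langle\ell+|\Delta|\rangle$ on $\mathcal B$.

The sites $0$, $\mathbf e$ and a site attaining $\ell$ have energies within $\ell+|\Delta|$ of one another. For any site $m$, two of these three differ from $m$. Therefore, for every $m$,

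$$|A|1_{\mathcal B}\lesssim B_m:=\sum_{\substack{n\ne n'\\ n,n'\ne m}}\frac1{\langle\epsilon_n-\epsilon_{n'}\rangle},\qquad\mathbb EB_m\lesssim\frac1\sigma .\tag{S6}$$

Note that $B_m$ does not depend on $\epsilon_m$.

*Step 2: choice of an integration variable.* Put $\eta=t^{-1/2}/(2N)$ and order the sites. Assign a site $m$ to each configuration as follows.

- If some $|g_n|>\eta$, call the configuration *regular*, and let $m$ be the first such site.
- Otherwise call it *critical*, and let $m$ be the first site with $\psi_\alpha(m)^2\ge1/N$.

Fix $m$ and freeze all energies except $s=\epsilon_m$. Let $\chi(s,E)=\det(E-H_\Lambda)$. For a simple eigenvalue,

$$\psi_\alpha(n)\psi_\alpha(n')=\frac{\mathrm{adj}(E_\alpha-H_\Lambda)_{nn'}}{\partial_E\chi(s,E_\alpha)},\qquad\frac{dE_\alpha}{ds}=-\frac{\partial_s\chi(s,E_\alpha)}{\partial_E\chi(s,E_\alpha)} .$$

So $A$, $\psi_\alpha(n)^2$, $\psi_\beta(n)^2$ and their $s$-derivatives are rational functions of $(s,E_\alpha,E_\beta)$ of degree $O(N)$. Their denominators are products of powers of $\partial_E\chi$ at the two eigenvalues.

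Apply the bound on sign conditions, in these three variables, to the following $O(N)$ polynomials:

- $\chi$ and $\partial_E\chi$ at each of the two eigenvalues;
- the polynomials that define Eq. (S4);
- the numerators of $g_n\pm\eta$, $\psi_\alpha(n)^2-1/N$, $\psi_\alpha(n)^2$ and $\psi_\beta(n)^2$;
- the numerators of the $s$-derivatives of $A/g_m$ and $\psi_\beta(n)^2/\psi_\alpha(n)^2$.

On a component where both eigenvalues are simple, their indices are constant, and the component projects to an interval or a point of the $s$ axis. For almost all frozen energies, the spectrum is simple at all but finitely many $s$.

Thus, up to finitely many points, the $s$ axis splits into at most $CN^6$ intervals with the following properties. On each interval, $1_{\mathcal B}$, the type and the assigned site are constant. Each of $\psi_\alpha(n)$ and $\psi_\beta(n)$ vanishes everywhere or nowhere. The listed ratios are monotone wherever they are defined.

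Let $I$ be one of these intervals, contained in $\mathcal B$ and assigned to $m$. Let $p(s)$ be the Gaussian density of $s$. Its supremum and total variation are $O(1/\sigma)$.

*Step 3: regular intervals.* Here $A/g_m$ is monotone and $|A/g_m|\lesssim B_m/\eta$. Integration by parts gives

$$\Big|\int_IAe^{i\omega t}p\,ds\Big|=\Big|\int_I\frac{Ap}{itg_m}\,d\big(e^{i\omega t}\big)\Big|\lesssim\frac{B_m}{\sigma t\eta}.\tag{S7}$$

*Step 4: critical intervals.* Here $\psi_\alpha(m)^2\ge1/N$ and $\psi_\beta(m)^2\ge1/(2N)$. Equation (S5) then gives $\omega\le C\sqrt N$. With a prime denoting $d/ds$, first-order perturbation theory yields

$$\Big|\sum_n\big[\psi_\alpha(n)\psi_\beta'(n)-\psi_\beta(n)\psi_\alpha'(n)\big]\Big|=\frac{2|\psi_\alpha(m)\psi_\beta(m)|}{\omega}\ge cN^{-3/2}.\tag{S8}$$

Write $(\psi_\alpha(n),\psi_\beta(n))=r_n(\cos\theta_n,\sin\theta_n)$. The $n$th term on the left is $r_n^2\theta_n'$, which is twice the rate at which this planar vector sweeps area. By Step 2, either that term vanishes identically on $I$, or $\theta_n$ is monotone and stays in one quadrant.

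Criticality means $r_n^2|\cos2\theta_n|\le\eta$, and $r_n^2\le1$. Hence

$$\int_Ir_n^2|\theta_n'|\,ds\le\int_0^{\pi/2}\min\Big(1,\frac{\eta}{|\cos2\theta|}\Big)d\theta\le C\eta\log\frac1\eta .$$

Integrating Eq. (S8) over $I$ now gives $|I|\le CN^{5/2}\eta\log(1/\eta)\lesssim\eta$. The contribution of $I$ is therefore $\lesssim B_m\eta/\sigma$.

Both this bound and Eq. (S7) are $\lesssim B_m\sigma^{-1}t^{-1/2}$. Sum over the intervals, average over the frozen energies using Eq. (S6), and sum over $m$. ∎

### D. The dimer pair

Shift all energies so that $\bar\epsilon=0$. In the next lemma, $\Delta$ and $\xi$ may be complex, with $\ell\ge K/2$ and $|\Delta|\le\ell/2$. Let $\ell_1\ge\ell$ be the smallest $|\xi_n|$ among the $4d-2$ neighbors of the dimer, and put $\rho=\ell_1^{-2}\ell^{-1}$.

**Lemma 2.** *There are exactly two eigenvalues $E_\pm$ in $|E|<\ell/2$. The function $F=(E_+-E_-)^2$ is holomorphic in $(\Delta,\xi)$ and has the following properties.*

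*(a) $F=\Delta^2+O(1)$.*

*(b) $\partial_\Delta F$ has a unique zero $\Delta_*$ in $|\Delta|<1$. The frequency $\omega_*=F(\Delta_*)^{1/2}$ is holomorphic in $\xi$, and $\omega_*=2-Q(\xi)+O(\rho)$.*

*(c) For this pair, $\omega A$ extends to a holomorphic function equal to $1+O(1/\ell)$.*

*Proof.* On the circle $|E|=\ell/2$ we have $\|(E-V)^{-1}\|\le4/\ell$. By the Neumann series, the Riesz projection $\Pi$ for this circle is holomorphic and satisfies $\Pi=P+O(1/\ell)$, where $P$ projects onto $\{0,\mathbf e\}$. Thus $\Pi$ has rank two, and $F=2\,\mathrm{tr}(H_\Lambda^2\Pi)-(\mathrm{tr}\,H_\Lambda\Pi)^2$ is holomorphic.

By the Schur complement formula, $E_\pm$ are the zeros inside the circle of

$$f(E)=\det[E-h-\Sigma(E)],\qquad h=\begin{pmatrix}\Delta/2&1\\1&-\Delta/2\end{pmatrix},\qquad\Sigma=PT\,G\,TP .$$

Here $G=(E-H_{\Lambda\setminus\{0,\mathbf e\}})^{-1}$, and $\|G\|\le C/\ell$ for $|E|\le\ell/2$.

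We use the argument principle in the following form. Suppose $f$ and $f_0$ are holomorphic in a disk $|E|\le r$, and $f=f_0[1+O(\gamma)]$ on its boundary with $\gamma$ small. Then the sums of the $k$th powers of their zeros differ by $O(r^k\gamma)$ for $k=1,2$.

Taking $f_0=\det(E-h)$, $r=\ell/2$ and $\gamma=\ell^{-2}$ proves (a).

For (b), let $|\Delta|\le2$ and $|E|\le4$. Write $G=G_0+G_0TG_0+G_0TGTG_0$, where $G_0$ is diagonal with entries $(E-\xi_n)^{-1}$. The last term contributes $O(\rho)$ to $\Sigma$. No two neighbors of the same site are adjacent, and $0$ and $\mathbf e$ have no common neighbor. Therefore

$$\Sigma_{00}=-p_0-z_0E+O(\rho),\qquad\Sigma_{\mathbf{ee}}=-p_{\mathbf e}-z_{\mathbf e}E+O(\rho),\qquad\Sigma_{0\mathbf e}=\Sigma_{\mathbf e0}=v+O(\rho).$$

Here $p_m=\sum\xi_n^{-1}$ and $z_m=\sum\xi_n^{-2}$, summed over the neighbors of $m$ outside the dimer, and $v=\sum_{n\perp\mathbf e}(\xi_n\xi_{n+\mathbf e})^{-1}$.

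Apply the argument principle with $r=4$, $\gamma=\rho$ and

$$f_0=\big[(1+z_0)E-\tfrac\Delta2+p_0\big]\big[(1+z_{\mathbf e})E+\tfrac\Delta2+p_{\mathbf e}\big]-(1+v)^2 .$$

It gives

$$F=\Big(\frac{\Delta/2-p_0}{1+z_0}+\frac{\Delta/2+p_{\mathbf e}}{1+z_{\mathbf e}}\Big)^2+\frac{4(1+v)^2}{(1+z_0)(1+z_{\mathbf e})}+O(\rho).$$

Since $z_0+z_{\mathbf e}-2v=Q$, this is

$$F=a^2(\Delta-\Delta_0)^2+4(1-Q)+O(\rho),$$

with $a=1+O(\ell^{-2})$ and $\Delta_0=O(1/\ell)$. By Cauchy's estimate and Rouché's theorem, $\partial_\Delta F$ has exactly one zero in $|\Delta|<1$. This zero is simple, hence holomorphic in $\xi$, and $\Delta_*=\Delta_0+O(\rho)$. Substitution proves (b).

For (c), let $Y=[H_\Lambda,X]=[T,X]$ and $W=|0\rangle\langle\mathbf e|-|\mathbf e\rangle\langle0|$. Both matrices are real and antisymmetric. For real parameters,

$$\omega A=Y_{+-}W_{+-}=-\tfrac12\mathrm{tr}(\Pi Y\Pi W).$$

The last expression is holomorphic. Since $PYP=W$ and $\mathrm{tr}\,W^2=-2$, it equals $1+O(1/\ell)$. ∎

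**Lemma 3.** *The contribution of the dimer pair to Eq. (S3) differs from*

$$\frac{\sqrt\pi}{\sigma}\,\mathbb E\big[\mathrm J_0(\omega_*t)\,1_{\ell\ge K}\big]$$

*by an amount $\lesssim\sigma^{-2}t^{-1/2}$.*

*Proof.* Fix real $\xi$ with $\ell\ge K$. Then $\Delta_*$ and $\omega_*$ are real. By Lemma 2(a) and Cauchy's estimate, $\partial_\Delta^2F=2+O(\ell^{-2})$ for $|\Delta|\le2\ell/5$. Taylor's formula therefore gives

$$\omega^2=\omega_*^2+y^2,\qquad y=(\Delta-\Delta_*)\big[1+O(\ell^{-2})\big],$$

with $y$ holomorphic in $\Delta$. On $|\Delta|\le\ell/4$ we have $\partial_\Delta y=1+O(\ell^{-2})$ and $\partial_\Delta^2y=O(\ell^{-3})$. By Lemma 2(c), the function $q=\omega A/\partial_\Delta y$ satisfies $q=1+O(1/\ell)$ and $\partial_\Delta q=O(\ell^{-2})$ there.

The average over $\Delta$, at fixed $\xi$, equals

$$\frac1{\sigma\sqrt\pi}\int_{y_-}^{y_+}\frac{q\,e^{-\Delta^2/4\sigma^2}}{\omega}\,\sin\omega t\;dy,\tag{S9}$$

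where $\pm y_\pm\ge\ell/5$.

Van der Corput's lemma [15] gives $|\int\sin\omega t\,dy|\le Ct^{-1/2}$ over any interval. One uses the second derivative of the phase on $|y|\le1$ and its monotone first derivative elsewhere. An amplitude inserted in such an integral therefore costs at most its supremum plus its total variation.

For $(q-1)e^{-\Delta^2/4\sigma^2}/\omega$ this cost is $O(1/\ell)$. For $(e^{-\Delta^2/4\sigma^2}-1)/\omega$ it is $O(\ell/\sigma^2)$, because this function vanishes at $\Delta=0$ and has derivative $O(\sigma^{-2})$. For $1/\omega$ on the two tails outside $[y_-,y_+]$ it is $O(1/\ell)$.

Finally, the substitution $y=\omega_*\sinh x$ gives $\int_{\mathbb R}\omega^{-1}\sin\omega t\,dy=\pi\mathrm J_0(\omega_*t)$. Hence Eq. (S9) equals

$$\frac{\sqrt\pi}{\sigma}\mathrm J_0(\omega_*t)+O\Big(\frac1{\sigma\sqrt t}\Big[\frac1\ell+\frac\ell{\sigma^2}\Big]\Big).$$

The lemma follows from $\mathbb E\langle\ell\rangle^{-1}\lesssim1/\sigma$ and $\mathbb E\,\ell\le C\sigma$. ∎

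### E. Average over the surroundings

Replacing $\omega_*$ by $2-Q$ produces a phase error $t\rho$, which grows with time. The next lemma removes this error by rescaling all the $\xi_n$ together.

**Lemma 4.** $\ \big|\mathbb E\big[e^{i(\omega_*-2)t}1_{\ell\ge K}\big]-\Phi_d(t/\sigma^2)\big|\lesssim1/\sigma$.

*Proof.* Put $\kappa=\rho/Q$, which is homogeneous of degree $-1$ in $\xi$. We first show that

$$\mathbb E\min(1,\kappa)\lesssim1/\sigma .\tag{S10}$$

Let $n$ be a neighbor with $|\xi_n|=\ell_1$. If $n=-\mathbf e$ or $n=2\mathbf e$, then $Q\ge\ell_1^{-2}$. Otherwise $n$ has a partner $n'$ in the sum in Eq. (4). If $|\xi_{n'}|\ge2\ell_1$, then $Q\ge\ell_1^{-2}/4$. In the remaining case,

$$Q\ge\frac2{|\xi_{-\mathbf e}|}\Big|\frac1{\xi_n}-\frac1{\xi_{n'}}\Big|\ge\frac{|\xi_n-\xi_{n'}|}{\ell_1^2\,|\xi_{-\mathbf e}|}.$$

In all cases, therefore,

$$\kappa\le\frac4\ell+\frac{|\xi_{-\mathbf e}|}{\ell}\sum_{n\perp\mathbf e}\frac1{|\xi_n-\xi_{n+\mathbf e}|}.$$

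Outside an event of probability $\lesssim1/\sigma$, we have $|\xi_{-\mathbf e}|\le\sigma\log\sigma$ and all denominators here are at least $1$. For every $m$, the pair $(\xi_m,\ \xi_n-\xi_{n+\mathbf e})/\sigma$ is a nondegenerate Gaussian with one of three fixed covariance matrices. Hence

$$\mathbb E\big[\langle\xi_m\rangle^{-1}\langle\xi_n-\xi_{n+\mathbf e}\rangle^{-1}\big]\lesssim\sigma^{-2}.$$

Summing over $m$ and $n$ proves Eq. (S10).

Now write $2-\omega_*=Q(1+\nu)$, and let $\mathcal E=\xi\cdot\nabla_\xi$. By Lemma 2(b), for real $\xi$ with $\ell\ge K$, the function $\lambda\mapsto\nu(\lambda\xi)$ is holomorphic and $O(\kappa)$ on $|\lambda-1|<1/2$. Thus $\nu$, $\mathcal E\nu$ and $\mathcal E^2\nu$ are all $O(\kappa)$.

Let $\varphi=\varphi(\kappa)$ be a smooth cutoff with values in $[0,1]$, equal to $1$ for $\kappa\le c_0/2$ and to $0$ for $\kappa\ge c_0$. Since $Q\le C\ell_1^{-2}$, we have $\kappa\ge c/\ell$. For small $c_0=c_0(d)$, the support of $\varphi$ therefore has $\ell\ge K$ and $|\nu|,|\mathcal E\nu|\le1/4$.

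Interpolate between the two phases by $\phi_\mu=Q(1+\mu\nu)$, with $0\le\mu\le1$. Since $\mathcal EQ=-2Q$,

$$\partial_\mu e^{-it\phi_\mu}=\zeta\,\mathcal Ee^{-it\phi_\mu},\qquad\zeta=\frac{-\nu}{2+2\mu\nu-\mu\,\mathcal E\nu}.$$

The function $\zeta$ does not contain $t$, and $|\varphi\zeta|+|\mathcal E(\varphi\zeta)|\le C\min(1,\kappa)$.

Let $\|\xi\|^2$ be the quadratic form of the inverse covariance of $\xi$. It has a $\chi^2$ law with $N-2$ degrees of freedom. Integrating by parts along rays gives

$$\partial_\mu\mathbb E\big[\varphi e^{-it\phi_\mu}\big]=\mathbb E\Big[e^{-it\phi_\mu}\big\{(\|\xi\|^2-N+2)\varphi\zeta-\mathcal E(\varphi\zeta)\big\}\Big].$$

There are no boundary terms, because $\varphi$ vanishes near the origin on each ray. By Eq. (S10) and the $\chi^2$ tail bound, the right side is $\lesssim1/\sigma$ in modulus.

Integrate over $\mu$. Replacing $\varphi$ by $1_{\ell\ge K}$ at $\mu=1$, and by $1$ at $\mu=0$, costs at most $2\,\mathbb P(\kappa>c_0/2)\lesssim1/\sigma$. Finally, $\mathbb Ee^{-itQ(\xi)}=\Phi_d(t/\sigma^2)$. ∎

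*Proof of the theorem for $t\ge1$.* By Sec. B and Lemmas 1 and 3, $D(t)$ equals

$$\frac{\sqrt\pi}{\sigma}\,\mathrm{Re}\,\mathbb E\big[\mathrm H_0^{(1)}(\omega_*t)\,1_{\ell\ge K}\big]$$

up to an error $\lesssim\sigma^{-2}t^{-1/2}$. For $x\ge1$, the function $e^{-ix}\mathrm H_0^{(1)}(x)$ is $O(x^{-1/2})$ and its derivative is $O(x^{-3/2})$. Since $\omega_*-2=O(\ell^{-2})$,

$$\mathrm H_0^{(1)}(\omega_*t)=\mathrm H_0^{(1)}(2t)\,e^{i(\omega_*-2)t}+O(\ell^{-2}t^{-1/2}).$$

Lemma 4 and the bound $\mathbb E\langle\ell\rangle^{-2}\lesssim1/\sigma$ now give Eq. (6). ∎

### F. The envelope

*Small $\tau$.* Dropping the cross terms $-2/(u_nu_{n+\mathbf e})$ from $Q$ changes $\Phi_d$ by at most

$$\sum_{n\perp\mathbf e}\mathbb E\min\big(2,\ 2\tau/|u_nu_{n+\mathbf e}|\big)=O(\tau\log^2\tau).$$

What remains is $\mathbb E\prod_n(1+w_n)$, where $w_n=e^{-i\tau/u_n^2}-1$. We have $\int|w_n|\,du_n=O(\sqrt\tau)$, and each pair $(u_n,u_m)$ has a bounded density. Terms with two or more factors $w$ therefore contribute $O(\tau)$.

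For a centered Gaussian $u$ of variance $s^2$, one has $\mathbb Ee^{-i\tau/u^2}=e^{-\sqrt{2i\tau}/s}$. Setting $s^2=3/2$ and summing over the $4d-2$ neighbors gives Eq. (7).

*Large $\tau$.* Let $r^2$ be the quadratic form of the inverse covariance of $u$. It has a $\chi^2$ law with $2k$ degrees of freedom, where $k=2d-1$. It is independent of $r^2Q(u)$, which depends only on the direction of $u$. The radial integral gives

$$\Phi_d(\tau)=\frac2{(k-1)!}\,\mathbb E\big[(z/2)^kK_k(z)\big],\qquad z=\sqrt{2i\tau\,r^2Q(u)} .\tag{S11}$$

Write $a=u_{-\mathbf e}$ and $b=u_{2\mathbf e}$. The quadratic form of their marginal law is at most $r^2$, so

$$r^2\ge\tfrac34(a^2+b^2)-\tfrac12ab\ge|ab| .$$

Also $Q\ge2/|ab|$. Hence $r^2Q\ge2$ and $\mathrm{Re}\,z=|z|/\sqrt2\ge\sqrt{2\tau}$. On this ray, $|z^kK_k(z)|\le C\langle z\rangle^{k}e^{-\mathrm{Re}\,z}$, and Eq. (8) follows.

*The chain.* For $d=1$, put $a+b=2r\cos\theta$ and $a-b=\sqrt2\,r\sin\theta$. Then $\theta$ is uniform, and

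$$r^2Q=\frac{4(1+\cos^2\theta)}{(3\cos^2\theta-1)^2}.$$

Equation (S11) becomes Eq. (9).

On $[0,\pi/2]$, the unique global minimum of $|z|$ is at $\theta=0$. Near it, $z=z_0[1+\tfrac54\theta^2+O(\theta^4)]$ with $z_0=(1+i)\sqrt{2\tau}$. Using $zK_1(z)=\sqrt{\pi z/2}\,e^{-z}[1+O(1/z)]$, Laplace's method gives

$$\Phi_1(\tau)=\frac2\pi\sqrt{\frac{\pi z_0}2}\,\sqrt{\frac{\pi}{5z_0}}\;e^{-z_0}\big[1+O(1/z_0)\big].$$

This is Eq. (10).
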